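# Cut-Invariance for Random Heaps by Coin Tossing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbes proved that, under a Bernoulli measure, the ergodic means of an infinite random heap converge to a constant, the same for all integrable and exhaustive asynchronous stopping times used to cut the heap. We deduce this theorem from Borel's law of large numbers for coin tossing. The occurrences of two non-commuting pieces spell a word with independent letters, and every cut of the heap selects a prefix of that word. The argument needs neither integrability nor exhaustiveness. It also gives a closed formula for the limit and, together with Kingman's theorem, cut-invariance for sub-additive functions.

## 1—Introduction

A heap of pieces is a word considered up to the commutation of certain pairs of letters. Cartier and Foata [6] studied the monoids formed by these objects, and Viennot [10] described their elements as labelled partial orders. In concurrency theory they are known as traces [8]. Abbes and Mairesse [5] constructed the memoryless probability measures on infinite heaps, called Bernoulli measures.

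An infinite heap has no distinguished initial segment of length $n$, so one must choose how to cut it before taking averages. Abbes [1] cuts it by iterating an *asynchronous stopping time* $V$. His main theorem [1, Th. 6.2] says that, if $V$ is exhaustive and $\mathbb E|V|<\infty$, the averages converge almost surely to a constant independent of $V$.

The difficulty lies in comparing two stopping times. In [1] this is done by bounding the second moment of the overshoot of iterated hitting times over a given cut. The bound draws on Perron–Frobenius theory, the Möbius transform, the Hat Lemma of [5] and the Markov chain of cliques. More recently, Abbes and Jugé [4, Th. 5.6] proved a law of large numbers for irreducible concurrent systems, a wider setting than ours. Their limit holds however the infinite trajectory is approached by finite ones, so the freedom to use arbitrary cuts is already known. Their development passes through a spectral property, stopping times and an ergodicity theorem.

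In this paper we compare two *pieces* instead of two cuts. If $a$ and $b$ do not commute, their occurrences in a heap are totally ordered and spell a word. Under a Bernoulli measure this word is a sequence of coin tosses. Any cut selects a prefix of it, so Borel's law fixes the asymptotic ratio of the numbers of $a$'s and $b$'s, for all cuts at once. Since the dependence graph is connected, these ratios determine the density of every piece.

Several ingredients have precedents. Projecting a trace on pairs of dependent letters is a classical device [7]. The heaps with a single top piece used in Lemma 4.1 are Viennot's pyramids [10], and random heaps are split along pyramids in [1, 2, 3]. Lemmas 3.1 and 3.2 are elementary facts, present in [1] in other forms and proved again here. The idea closest to ours is in [2], where the Bernoulli measures for a path-shaped dependence graph are built by synchronizing independent coin-tossing sequences, one per edge. For paths, Lemma 4.1 is implicit in that construction. On a ring the construction halts after finitely many pieces. Our observation is that each edge, taken by itself, carries a coin-tossing sequence whatever the graph, and that this suffices for cut-invariance.

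Section 2 shows the argument on the introductory example of [1], and Section 3 recalls the setting. The proof of the main theorem consists of the lemma in Section 4 and of §5.3. The rest of Section 5 states the theorem and identifies the limit. Section 6 treats sub-additive functions.

## 2—Coin Tossing on an Example

Let $\mathcal T=\langle a,b,c\mid ab=ba\rangle$ and $\lambda,\lambda'\in(0,1)$. The random heap of [1, §2] is
$$
\xi=a^{N_1}b^{N'_1}c\cdot a^{N_2}b^{N'_2}c\cdots,
$$
with independent exponents such that $\mathbb P(N_i=k)=\lambda(1-\lambda)^k$ and $\mathbb P(N'_i=k)=\lambda'(1-\lambda')^k$.

Erasing the $b$'s leaves $a^{N_1}c\,a^{N_2}c\cdots$, a sequence of independent tosses showing $c$ with probability $\lambda$. Erasing the $a$'s leaves a similar sequence with parameter $\lambda'$. A finite heap $x$ at the bottom of $\xi$, of any shape, yields a prefix of each sequence. Hence, almost surely, as the number $|x|$ of its pieces grows, the numbers of $a$'s, $b$'s and $c$'s in $x$ satisfy
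$$
\lambda|x|_a-(1-\lambda)|x|_c=o(|x|),\qquad
\lambda'|x|_b-(1-\lambda')|x|_c=o(|x|).
$$
The three frequencies add up to $1$, so they converge to
$$
\frac{1}{\lambda+\lambda'-\lambda\lambda'}\,\bigl(\lambda'(1-\lambda),\ \lambda(1-\lambda'),\ \lambda\lambda'\bigr).\tag{1}
$$
This is the vector computed in [1] for two particular shapes of cut.

## 3—Heaps, Bernoulli Measures and Stopping Times

### 3.1 — Finite Heaps. Infinite Heaps

Let $\Sigma$ be a finite set of at least two *pieces*. Let $I$ be a symmetric irreflexive relation on $\Sigma$, and put $D=(\Sigma\times\Sigma)\setminus I$. Pieces related by $D$ are *dependent*. An *edge* is a set of two distinct dependent pieces. As in [1], the graph $(\Sigma,D)$ is assumed to be connected.

The *heap monoid* is $\mathcal M=\langle\Sigma\mid ab=ba\text{ for }(a,b)\in I\rangle$, with unit $0$. We write $|x|$ for the length of $x\in\mathcal M$ and $|x|_a$ for its number of $a$'s. We write $x\le y$ if $y=x\cdot z$ for some $z\in\mathcal M$.

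A *clique* is a set of pieces pairwise related by $I$, identified with their product. An *infinite heap* is a sequence $\xi=(C_1,C_2,\ldots)$ of non-empty cliques in which each piece of $C_{n+1}$ is dependent on some piece of $C_n$. The set of infinite heaps is denoted by $\partial\mathcal M$.

Put $Y_n=C_1\cdots C_n$. A *sub-heap* of $\xi$ is a finite heap $x$ such that $x\le Y_n$ for some $n$, and we then write $x\le\xi$. Infinite heaps are ordered by inclusion of their sets of sub-heaps. The *cylinder* of $x\in\mathcal M$ is ${\uparrow}x=\{\xi\in\partial\mathcal M: x\le\xi\}$.

### 3.2 — Heaps as Labelled Orders

The *occurrences* of $\xi$ are the pairs $(a,n)$ with $a\in C_n$, and the label of $(a,n)$ is $a$. Their order is generated by the relations $(a,m)\prec(b,n)$ for $m<n$ and $(a,b)\in D$. A finite heap is described in the same way by its Cartier–Foata normal form. We use the following standard deterministic facts; see [10, 8] and [5, §2].

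- **(H1)** A heap is determined by its labelled order. Each occurrence has finitely many predecessors, and occurrences with dependent labels are comparable.
- **(H2)** The sub-heaps of $\xi$ correspond bijectively to the finite down-closed sets of occurrences of $\xi$, with the induced order.
- **(H3)** Concatenation extends to an action of $\mathcal M$ on $\partial\mathcal M$. The map $\zeta\mapsto x\cdot\zeta$ is a bijection from $\partial\mathcal M$ onto ${\uparrow}x$. Its inverse, written $\xi\mapsto\xi-x$, deletes the occurrences of $x$ and keeps the induced order on the others.
- **(H4)** The intersection of two cylinders is either empty or a cylinder.

### 3.3 — Bernoulli Measures

The cylinders generate a $\sigma$-algebra $\mathfrak F$ on $\partial\mathcal M$. A probability measure $\mathbb P$ on $\mathfrak F$ is *Bernoulli* if the function $f(x)=\mathbb P({\uparrow}x)$ is positive and satisfies $f(x\cdot y)=f(x)f(y)$. We fix such a measure.

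**• Lemma 3.1—** *For $x\in\mathcal M$ and $A\in\mathfrak F$, one has $\mathbb P(x\cdot A)=f(x)\,\mathbb P(A)$.*

*Proof.* The bijection in (H3) sends ${\uparrow}y$ to ${\uparrow}(x\cdot y)$, so it sends measurable sets to measurable sets. Both sides are thus finite measures in $A$. They agree on cylinders, including ${\uparrow}0=\partial\mathcal M$, hence on $\mathfrak F$ by (H4). ∎

### 3.4 — Asynchronous Stopping Times. Iteration

Following [1], an *asynchronous stopping time* (AST) is a map $V:\partial\mathcal M\to\mathcal M\cup\partial\mathcal M$ such that $V(\xi)\le\xi$, and such that $V(\xi')=V(\xi)$ whenever $V(\xi)$ is finite and $V(\xi)\le\xi'$. Thus
$$
\{V=v\}={\uparrow}v\quad\text{for every finite value $v$ of $V$.}\tag{2}
$$
The *iterates* $V_n$ and the *increments* $\Delta_n$ are defined, as long as they are finite, by
$$
V_0=0,\qquad\Delta_{n+1}=V(\xi-V_n),\qquad V_{n+1}=V_n\cdot\Delta_{n+1}.
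$$
An AST is *exhaustive* if it is almost surely finite and $\xi=\bigvee_nV_n(\xi)$ almost surely. In particular, an exhaustive AST is not identically $0$.

**• Lemma 3.2—** *Let $V$ be an almost surely finite AST, not identically $0$. Almost surely, each $V_n$ is a sub-heap of $\xi$ with $n\le|V_n|<\infty$. The increments are i.i.d.*

*Proof.* Let $\mathcal V$ be the set of finite values of $V$. By (2), $\sum_{v\in\mathcal V}f(v)=1$ and $0\notin\mathcal V$. By (2) and induction, the first $n$ increments equal $v_1,\ldots,v_n\in\mathcal V$ exactly when $\xi\in{\uparrow}(v_1\cdots v_n)$. This event has probability $f(v_1)\cdots f(v_n)$, and these probabilities add up to $1$ over $\mathcal V^n$. ∎

## 4—The Word Carried by an Edge

Let $e$ be an edge. By (H1), the occurrences of a heap $\xi$ with label in $e$ form a chain. Reading their labels upward gives a finite or infinite word $w_e(\xi)$ on the alphabet $e$. A down-closed set meets the chain in an initial segment, so
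$$
w_e(x\cdot\zeta)=w_e(x)\,w_e(\zeta)\qquad(x\in\mathcal M,\ \zeta\in\partial\mathcal M).\tag{3}
$$
For a finite word $u$ on $e$, let $A_u$ be the set of $\xi\in\partial\mathcal M$ such that $w_e(\xi)$ begins with $u$. It is a countable union of cylinders. For $c\in e$, put $q_e(c)=\mathbb P(A_c)$, and note that $q_e(c)\ge f(c)>0$.

**• Lemma 4.1—** *For all $c_1,\ldots,c_n\in e$,*
$$
\mathbb P(A_{c_1\cdots c_n})=q_e(c_1)\cdots q_e(c_n).
$$

*Proof.* For $c\in e$, let $\mathcal P_c$ be the set of finite heaps that have a greatest occurrence, labelled $c$, and no other occurrence with label in $e$.

If $\xi\in A_c$, let $\alpha$ be its lowest occurrence with label in $e$. Then $\{\beta:\beta\preceq\alpha\}$ is a sub-heap of $\xi$ belonging to $\mathcal P_c$. Conversely, suppose that $x\in\mathcal P_c$ is a sub-heap of some $\xi$. Since $x$ is down-closed, its top is the lowest occurrence $\alpha$ of $\xi$ with label in $e$, and $x=\{\beta:\beta\preceq\alpha\}$. So $A_c$ is the disjoint union of the cylinders ${\uparrow}x$ for $x\in\mathcal P_c$.

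For such an $x$ we have $w_e(x)=c$, so (3) gives $A_{cu}\cap{\uparrow}x=x\cdot A_u$. By Lemma 3.1,
$$
\mathbb P(A_{cu})=\sum_{x\in\mathcal P_c}f(x)\,\mathbb P(A_u)=q_e(c)\,\mathbb P(A_u).
$$
The statement follows by induction on $n$. ∎

## 5—The Law of Large Numbers Along Every Cut

### 5.1 — Statement. Value of the Limit

For $\varphi:\Sigma\to\mathbb R$ and $x\in\mathcal M$, put $\langle\varphi,x\rangle=\sum_{a\in\Sigma}\varphi(a)|x|_a$. The *ergodic means* of $\varphi$ along an AST $V$ are $M_{V,n}\varphi=\langle\varphi,V_n\rangle/|V_n|$.

**• Theorem 5.1—** *There is a unique probability vector $(d_a)_{a\in\Sigma}$ such that*
$$
q_e(b)\,d_a=q_e(a)\,d_b\quad\text{for every edge }e=\{a,b\}.\tag{4}
$$
*Its entries are positive, and it has the following properties.*

1. *For almost every $\xi$, every sequence $(x_n)$ of sub-heaps of $\xi$ with $|x_n|\to\infty$ satisfies $|x_n|_a/|x_n|\to d_a$ for all $a\in\Sigma$.*
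2. *For every $\varphi:\Sigma\to\mathbb R$ and every almost surely finite AST $V$ that is not identically $0$,*
$$
\lim_{n\to\infty}M_{V,n}\varphi=M\varphi:=\sum_{a\in\Sigma}d_a\,\varphi(a)\qquad\text{almost surely.}
$$

The constant $M\varphi$ does not involve $V$. Point 2 applies in particular to every exhaustive $V$ with $\mathbb E|V|<\infty$, and that case is [1, Th. 6.2].

The theorem is proved in §5.3. We first derive two expressions for the limit, which play no part in that proof. Let $h(a)$ be the probability that $a$ is the only piece with $a\le\xi$. By inclusion–exclusion,
$$
h(a)=\sum_{\gamma\text{ clique},\ a\in\gamma}(-1)^{|\gamma|-1}f(\gamma),
$$
which is the value at $a$ of the Möbius transform of $f$ used in [5]. For the second expression we use [5, Th. 2.5]: under $\mathbb P$, the sequence $(C_n)$ is an irreducible Markov chain on the finite set of non-empty cliques. Let $\pi$ be its invariant probability.

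**• Corollary 5.2—** *For every $\varphi:\Sigma\to\mathbb R$,*
$$
M\varphi=\frac{\sum_{a}h(a)\,\varphi(a)}{\sum_{a}h(a)}
=\frac{\sum_\gamma\pi(\gamma)\,\langle\varphi,\gamma\rangle}{\sum_\gamma\pi(\gamma)\,|\gamma|}.
$$

The second expression is that of [1, Cor. 6.3]. The first avoids computing $\pi$.

*Proof.* For the second expression, take $x_n=Y_n$ in Theorem 5.1, and apply the ergodic theorem for finite Markov chains to $\langle\varphi,Y_n\rangle/n$ and to $|Y_n|/n$.

For the first, note that almost surely every piece occurs infinitely often in $\xi$, because $d$ is positive. In such a heap, any occurrence $\alpha$ lies below all but finitely many occurrences. Indeed, suppose that some $\beta\succeq\alpha$ has label $s$, and let $(s,t)\in D$. By (H1), all but finitely many occurrences of $t$ lie above $\beta$, and in particular at least one does. Connectedness extends this to every piece $t$.

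Now fix an edge $e$ and $c\in e$. Let $\mathcal N_e$ be the set of finite heaps with no piece in $e$. Let $B_c$ be the set of infinite heaps that have a least occurrence, labelled $c$, so that $\mathbb P(B_c)=h(c)$. The sets $x\cdot B_c$ for $x\in\mathcal N_e$ are contained in $A_c$.

Take $\xi\in A_c$, and let $\alpha$ be its lowest occurrence with label in $e$. Then $\xi\in x\cdot B_c$ with $x\in\mathcal N_e$ holds exactly when $x=\{\beta:\beta\not\succeq\alpha\}$. We have just seen that this down-closed set is almost surely finite. So the sets $x\cdot B_c$ partition $A_c$ up to a null set, and Lemma 3.1 gives
$$
q_e(c)=\sum_{x\in\mathcal N_e}f(x)\,h(c).
$$
Since $0<q_e(c)\le1$, we get $h(c)>0$, and $q_e(c)/h(c)$ is the same for both elements $c$ of $e$. The normalized vector $h/\sum_ah(a)$ therefore solves (4), and equals $d$. ∎

### 5.2 — Computation for the Example

In Section 2 one has $f(a)=1-\lambda$, $f(b)=1-\lambda'$ and $f(c)=\lambda\lambda'$. The only clique with two pieces is $ab$, so
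$$
h(a)=\lambda'(1-\lambda),\qquad h(b)=\lambda(1-\lambda'),\qquad h(c)=\lambda\lambda'.
$$
Normalizing gives (1) again.

### 5.3 — Proof of Theorem 5.1

*The system (4) has at most one probability solution.* Its coefficients are positive and the graph is connected. Following paths from a fixed piece $a_0$, we find that every solution satisfies $d_b=r_bd_{a_0}$ for all $b$, with constants $r_b>0$ that do not depend on the solution. The condition $\sum_bd_b=1$ then determines $d$ and makes it positive.

*The frequencies converge to a solution.* Fix an edge $e=\{a,b\}$. For a finite word or heap $u$, put
$$
\delta_e(u)=q_e(b)\,|u|_a-q_e(a)\,|u|_b.
$$
By Lemma 4.1, the word $w_e(\xi)$ has at least $n$ letters with probability $s^n$, where $s=q_e(a)+q_e(b)\le1$. If $s<1$, the word is almost surely finite. If $s=1$, it is almost surely infinite and its letters are i.i.d. with law $q_e$, so Borel's law of large numbers gives $\delta_e(u)=o(|u|)$ along its prefixes $u$. In both cases, almost every $\xi$ has the following property: for each $\varepsilon>0$ there is $K<\infty$ such that
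$$
|\delta_e(u)|\le\varepsilon|u|+K\quad\text{for every finite prefix $u$ of $w_e(\xi)$.}\tag{5}
$$

Fix $\xi$ with this property for all edges, and let $x_n$ be sub-heaps of $\xi$ with $|x_n|\to\infty$. Such sequences exist, for instance $(Y_n)$. By (3), $u_n=w_e(x_n)$ is a prefix of $w_e(\xi)$. Moreover $\delta_e(u_n)=\delta_e(x_n)$ and $|u_n|\le|x_n|$. So (5) gives
$$
\delta_e(x_n)/|x_n|\longrightarrow0\quad\text{for every edge }e.
$$
The vectors $(|x_n|_a/|x_n|)_{a\in\Sigma}$ lie in the compact set of probability vectors, and each of their cluster points therefore solves (4). Hence (4) has a probability solution $d$. As it has only one, the vectors converge to $d$. This proves point 1.

Point 2 is the case $x_n=V_n(\xi)$, which is allowed by Lemma 3.2. ∎

## 6—Sub-Additive Functions Along Every Cut

### 6.1 — Statement and Proof

A function $\varphi:\mathcal M\to\mathbb R$ is *sub-additive* if $\varphi(x\cdot y)\le\varphi(x)+\varphi(y)$ for all $x,y$. For non-negative $\varphi$, [1, Th. 7.1] establishes cut-invariance among first hitting times. Non-decreasing $\varphi$ are treated along arbitrary cuts in [4]. The following statement needs neither restriction.

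**• Theorem 6.1—** *Let $\varphi:\mathcal M\to[0,\infty)$ be sub-additive. There is a constant $\ell$ such that, for almost every $\xi$, the ratio $\varphi(x)/|x|$ tends to $\ell$ as $|x|\to\infty$ among the sub-heaps $x$ of $\xi$. In particular, $\varphi(V_n)/|V_n|\to\ell$ almost surely for every almost surely finite AST $V$ that is not identically $0$.*

As in [1], convergence along one hitting time comes from Kingman's theorem [9]. We use it in this form: if $S$ is an ergodic transformation preserving a probability measure, and $g_n\ge0$ are integrable with $g_{n+m}\le g_n+g_m\circ S^n$, then $g_n/n$ converges almost surely to a finite constant.

*Proof.* Put $L=\max_{b\in\Sigma}\varphi(b)$. Adding pieces one at a time gives
$$
\varphi(y)\le\varphi(x)+L\,(|y|-|x|)\quad\text{whenever }x\le y.\tag{6}
$$

Fix $a\in\Sigma$. Let $T(\xi)$ consist of the first occurrence of $a$ and its predecessors, with $T(\xi)=\xi$ if $a$ does not occur. This is the first hitting time of $a$. It is an AST, by the argument used for $\mathcal P_c$ in Lemma 4.1, and it is almost surely finite because $d_a>0$. By (H3), its iterate $T_n$ consists of the $n$th occurrence of $a$ and its predecessors.

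Since $|T_n|_a=n$, Theorem 5.1 gives $|T_n|/n\to1/d_a$ almost surely. The increments are i.i.d., so the strong law for non-negative variables forces $\mathbb E|T|<\infty$. Thus $g_n=\varphi(T_n)\le L|T_n|$ is integrable for $n\ge1$. Kingman's theorem, applied to the shift on the sequence of increments, gives $\varphi(T_n)/n\to\kappa$ almost surely for a constant $\kappa$.

Fix $\xi$ satisfying these limits and point 1 of Theorem 5.1, and let $\varepsilon>0$. For a sub-heap $x$ of $\xi$, put $n=|x|_a$ and $m=\lceil(1+\varepsilon)n\rceil$. Then $T_n\le x$. As $|x|\to\infty$, we have for every piece $b$
$$
|x|_b\sim d_b|x|,\qquad|T_m|_b\sim(1+\varepsilon)\,d_b|x|.
$$
A sub-heap contains an initial segment of the occurrences of each piece, so $x\le T_m$ once $|x|$ is large. By (6),
$$
\varphi(T_m)-L\,(|T_m|-|x|)\ \le\ \varphi(x)\ \le\ \varphi(T_n)+L\,(|x|-|T_n|).
$$
After division by $|x|$, the left side tends to $(1+\varepsilon)\kappa d_a-L\varepsilon$ and the right side to $\kappa d_a$. Letting $\varepsilon\to0$ proves the first assertion with $\ell=\kappa d_a$. The second follows from Lemma 3.2. ∎

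### 6.2 — The Speedup

The height $\tau(x)$ of a heap is the largest size of a chain of its occurrences. It is sub-additive, and $\tau(Y_n)=n$. Evaluating the limit of Theorem 6.1 along $(Y_n)$, by the ergodic theorem for the chain of cliques, shows that almost surely
$$
\frac{|x|}{\tau(x)}\longrightarrow\sum_\gamma\pi(\gamma)\,|\gamma|\qquad(x\le\xi,\ |x|\to\infty).
$$
This is the speedup formula of [1, Prop. 7.3].
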